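\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{The Optimal Noise Tradeoff in Unit-Birth Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a unit-birth network, component $i$ has lifetime $\tau_i$ and is produced at a rate set by the other components. Ripsman, Kell, and Hilfinger, and then Anderson, showed that the stationary Fano factors satisfy $\sum_i(F_{X_i}-1)/\tau_i\ge0$. We determine the optimal form of this tradeoff.

Assuming only finite means, we prove $\sum_i\varphi(F_{X_i})/\tau_i\le0$, where $\varphi$ is given by a one-dimensional variational problem. We show that $\varphi(F)=1/F-1$ for $F\ge4/5$, that $\varphi(F)\ge\log(1/F)$ always, and that $\varphi(F)=2\log(1/F)+O(1)$ as $F\to0$. In particular, every network satisfies $\prod_iF_{X_i}^{1/\tau_i}\ge1$.

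We also prove a converse. Noise targets $F_1,\dots,F_N$ can be met with the help of auxiliary components of total turnover rate $\Gamma>0$ if and only if $\sum_i\varphi(F_i)/\tau_i<\Gamma$. For targets of at least $4/5$, the region attainable with no auxiliary components is determined up to its boundary.
\end{abstract}

\section{Introduction}

A molecular species with constant production and first-order degradation is Poisson at stationarity, so its Fano factor (variance divided by mean) is one. Feedback through other species can lower this value, but the regulators fluctuate too. Yan, Hilfinger, Vinnicombe, and Paulsson \cite{YHVP} conjectured that no network can put all of its components below the Poisson level. For unit births, Ripsman, Kell, and Hilfinger \cite{RKH} used stationary information flows to derive
\begin{equation}\label{eq:linear}
\sum_{i=1}^N\frac{F_{X_i}-1}{\tau_i}\ge0 .
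\end{equation}
Anderson \cite{A1} proved \eqref{eq:linear} rigorously under irreducibility, moment, and growth hypotheses. He later extended it to geometric bursts and disproved the conjecture for general bursts \cite{A2}. For unit births that extension reduces to \eqref{eq:linear}.

Inequality \eqref{eq:linear} does not say how much suppression is possible. With two equal lifetimes it permits $F_{X_1}$ near $0$ and $F_{X_2}=2$. Stronger lifetime-dependent bounds were conjectured in \cite{YHVP}, and \cite{RKH} notes that \eqref{eq:linear} appears to be loose. This paper finds the sharp bound.

The first contribution is a tradeoff with a nonlinear cost $\varphi(F)$ in place of $1-F$, valid whenever the means are finite. The entropy cancellation and the two log-sum estimates behind it are those of \cite{RKH,A1}, which build on \cite{HE}. We remove the extra hypotheses and keep a quantity that those papers go on to linearize.

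The second contribution is the evaluation of $\varphi$. For $F\ge4/5$ it equals $1/F-1$. This is the value that a Gaussian calculation suggests, and the Gaussian regime was already studied in \cite{YHVP}. What is new is that the resulting bound holds exactly at every copy number in this range, and that it fails for small $F$.

The third contribution is a pair of constructions showing that nothing has been lost. They identify $\varphi(F)/\tau$ as the exact price, in turnover rate of the regulators, of holding a component of lifetime $\tau$ at Fano factor $F$. The statement is similar in spirit to the data-rate theorems of control theory \cite{NFZE} and to the signalling limits of \cite{LVP}.

Two questions remain open. We have no closed form for $\varphi$ below $4/5$, a threshold that we have not optimized. When some target is below $4/5$, our exact converse uses two auxiliary components, and we do not know the exact region without them.

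Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:tradeoff} proves the tradeoff, Section~\ref{sec:cost} estimates $\varphi$, and Section~\ref{sec:attain} builds the networks.

\section{The unit-birth model: hypotheses and main theorems}\label{sec:model}

\subsection{The model and the standing hypothesis}

A \emph{network} is a continuous-time Markov chain on $\Z_{\ge0}^N$ with transition rates
\[
q(x,x+e_i)=f_i(x_{-i}),\qquad q(x,x-e_i)=x_i/\tau_i .
\]
Here $\tau_i>0$, the vector $x_{-i}$ is $x$ without its $i$th coordinate, and $f_i$ is any function with values in $[0,\infty)$. We write $L$ for the generator and call $1/\tau_i$ the \emph{turnover rate} of component $i$.

\begin{assumption}\label{ass}
The probability distribution $\pi$ solves the stationary balance equations, and $0<\E_\pi[X_i]<\infty$ for every $i$.
\end{assumption}

The hypotheses of \cite{A1} imply Assumption~\ref{ass}, which is in force for all networks below. Let $\pi_i$ be the law of $X_i$ and $F_{X_i}=\Var_\pi(X_i)/\E_\pi[X_i]\in(0,\infty]$.

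\subsection{The cost function}

Let $\nu$ be a law on $\Z_{\ge0}$ with full support, finite mean $m$, and Fano factor $F(\nu)$. Put $r(n)=(n+1)\nu(n+1)$ and $\rho(n)=r(n)/\nu(n)$. Thus $\nu$ is stationary for births at rate $\rho(n)$ and deaths at rate $n$. Define
\begin{equation}\label{eq:Phi}
\Phi(\nu)=\sum_{n\ge0}r(n)\log\frac{\rho(n)}{\rho(n+1)}
=\sum_{n\ge0}r(n)\log\frac{r(n)}{r(n+1)}+\sum_{n\ge0}r(n)\log\frac{\nu(n+1)}{\nu(n)} .
\end{equation}
The last two series have summable negative parts, because $\log^+t\le t$. By the log-sum inequality they are at least $0$ and $m\log\frac m{m+1}$, respectively. Hence $\Phi(\nu)\in(-1,\infty]$. The \emph{cost function} is the nonincreasing function
\[
\varphi(F)=\inf\{\Phi(\nu):F(\nu)\le F\}\quad(0<F<\infty),\qquad \varphi(\infty)=-1 .
\]

\subsection{Statement of the main theorems}

\begin{theorem}[Noise tradeoff]\label{thm:main}
Under Assumption~\ref{ass},
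\[
\sum_{i=1}^N\frac{\varphi(F_{X_i})}{\tau_i}\le\sum_{i=1}^N\frac{\Phi(\pi_i)}{\tau_i}\le0 .
\]
\end{theorem}

\begin{theorem}[The cost function]\label{thm:cost}
The following hold.
\begin{enumerate}
\item[(1)] $\varphi(F)=1/F-1$ for all $F\ge4/5$.
\item[(2)] $\log(1/F)\le\varphi(F)\le1/F-1$ for all $F>0$.
\item[(3)] $\varphi(F)=2\log(1/F)+O(1)$ as $F\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Attainability]\label{thm:attain}
Fix lifetimes $\tau_1,\dots,\tau_N$ and targets $F_1,\dots,F_N\in(0,\infty)$.
\begin{enumerate}
\item[(1)] If $N\ge2$ and $\sum_i(1/F_i-1)/\tau_i<0$, then some $N$-component network with these lifetimes has $F_{X_i}<F_i$ for all $i$.
\item[(2)] Let $N\ge1$ and $\Gamma>0$. Consider networks made of $X_1,\dots,X_N$, with these lifetimes, and finitely many further components whose turnover rates sum to $\Gamma$. One of these networks has $F_{X_i}\le F_i$ for all $i\le N$ if and only if
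\begin{equation}\label{eq:budget}
\sum_{i=1}^N\frac{\varphi(F_i)}{\tau_i}<\Gamma .
\end{equation}
Two further components always suffice.
\end{enumerate}
The networks constructed are irreducible and have bounded birth rates.
\end{theorem}

\begin{corollary}\label{cor}
Every network with $N\ge2$ satisfies
\[
\prod_iF_{X_i}^{1/\tau_i}\ge1,\qquad F_{X_i}>\exp\Big(-\tau_i\sum_{j\ne i}\frac1{\tau_j}\Big).
\]
If $F_{X_i}\le F_i$ and $F_i\ge4/5$ for all $i$, then
\begin{equation}\label{eq:harmonic}
\sum_{i=1}^N\frac1{\tau_i}\Big(1-\frac1{F_i}\Big)\ge0 ,
\end{equation}
and all targets satisfying \eqref{eq:harmonic} strictly are met by an $N$-component network. Without a lower bound on the $F_i$, inequality \eqref{eq:harmonic} fails for $N=3$.
\end{corollary}

\begin{proof}
All but the last claim follow directly from the theorems and $\Phi>-1$. For the last, take $F$ so small that $0<\varphi(F)<1/F-1$. Apply Theorem~\ref{thm:attain}(2) with $N=1$, $\tau_1=1$, and $\Gamma$ strictly between these two numbers.
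\end{proof}

Since $\log F<F-1$ for $F\ne1$, the product bound is already strictly stronger than \eqref{eq:linear}. By Theorems~\ref{thm:cost}(3) and~\ref{thm:attain}(2), the lowest Fano factor that regulators of total turnover $\Gamma$ can give a component of lifetime $\tau$ is $e^{-\tau\Gamma/2+O(1)}$ as $\tau\Gamma\to\infty$.

\section{Stationary identities and proof of Theorem~\ref{thm:main}}\label{sec:tradeoff}

Let $J(x,x')=\pi(x)q(x,x')$. When coordinate $i$ is singled out, write $x=(n,v)$ with $n=x_i$, and put $r_i(n)=(n+1)\pi_i(n+1)$.

\begin{lemma}[Flux balance]\label{lem:flux}
The flux $J$ is summable, each $\pi_i$ has full support, and
\[
\tau_i\sum_v\pi(n,v)f_i(v)=r_i(n).
\]
\end{lemma}

\begin{proof}
Sum the balance equations over the finite set $\{\|x\|_1\le k\}$. This shows that the birth flux out of level $k$ equals the death flux out of level $k+1$. Summing over $k$ gives $\sum_i\E_\pi f_i=\sum_i\E_\pi X_i/\tau_i<\infty$. So $J$ is summable, and
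\begin{equation}\label{eq:bounded}
\sum_{x,x'}J(x,x')\big(\psi(x)-\psi(x')\big)=0\quad\text{for bounded }\psi .
\end{equation}
The choice $\psi=\mathbf 1_{\{x_i\le n\}}$ gives the stated identity, and hence $\E_\pi f_i>0$. By balance, $J(x,x')>0$ implies $\pi(x')>0$. Thus if $\pi(n,v)f_i(v)>0$, then $\pi(n',v)>0$ for every $n'$.
\end{proof}

\begin{lemma}[Entropy balance]\label{lem:entropy}
The series $\sum J(x,x')\log\frac{\pi(x)}{\pi(x')}$, taken over pairs with $J(x,x')>0$, converges absolutely to zero.
\end{lemma}

\begin{proof}
The negative part of a term is at most $q(x,x')\pi(x')$. For a birth this equals $f_i(x'_{-i})\pi(x')$, because $f_i$ does not depend on $x_i$. For a death it equals $(x'_i+1)\pi(x')/\tau_i$. Both are summable. Apply \eqref{eq:bounded} to $\psi=\max(\log\pi,-K)$. As $K\to\infty$, the positive and negative parts of $\psi(x)-\psi(x')$ increase to those of $\log(\pi(x)/\pi(x'))$. Monotone convergence finishes the proof.
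\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The log-sum inequality and Lemma~\ref{lem:flux} give
\begin{align*}
\tau_i\sum_v\pi(n,v)f_i(v)\log\frac{\pi(n,v)}{\pi(n+1,v)}&\ge r_i(n)\log\frac{r_i(n)}{r_i(n+1)},\\
\sum_v(n+1)\pi(n+1,v)\log\frac{\pi(n+1,v)}{\pi(n,v)}&\ge r_i(n)\log\frac{\pi_i(n+1)}{\pi_i(n)} .
\end{align*}
Divide by $\tau_i$ and sum over $n$ and $i$. The left sides add to zero by Lemma~\ref{lem:entropy}, and the right sides add to $\sum_i\Phi(\pi_i)/\tau_i$. Finally, $\varphi(F_{X_i})\le\Phi(\pi_i)$.
\end{proof}

\section{Estimates for the cost function}\label{sec:cost}

We prove Theorem~\ref{thm:cost} here, except for the bound $\varphi(F)\le1/F-1$, which is obtained in Section~\ref{sec:gauss}. Throughout, $X\sim\nu$ has mean $m$ and finite variance, and
\[
m_*=\E[X(X-1)]/m=m+F(\nu)-1>0 .
\]
All lower bounds come from the usual dual form of relative entropy.

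\begin{lemma}[Test sequences]\label{lem:dual}
Let $A_n,B_n>0$, with $\log A_n$ and $B_n$ bounded and $\log B_n=O(1+n)$. Then
\[
\Phi(\nu)\ge\E\Big[X\log\frac{B_{X-1}}{A_X}+2X-\frac{X(X-1)}{A_{X-1}}-B_X\Big],
\]
where terms with a factor $X$ vanish at $X=0$.
\end{lemma}

\begin{proof}
Apply $t\log(t/t')\ge t\log\theta+t-\theta t'$ to the two series in \eqref{eq:Phi}, with $t=r(n)$. In the first take $t'=r(n+1)$ and $\theta=(n+1)/A_{n+1}$. In the second take $t'=(n+1)\nu(n)$ and $\theta=B_n/(n+1)$.
\end{proof}

\subsection{Logarithmic bounds}

\begin{lemma}\label{lem:log}
If $F=F(\nu)<1$, then $\displaystyle\Phi(\nu)\ge\frac m{m+F}\log\frac m{Fm_*}\ge\log\frac1F$.
\end{lemma}

\begin{proof}
Define $\lambda>0$ by $e^{-\lambda(m+F)}=Fm_*/m$. We use Bennett's two-point bound \cite{Ben}. On $[0,\infty)$, the function $e^{-\lambda x}$ lies below the quadratic that meets it at $0$ and is tangent to it at $m+F$. The law with masses $\frac F{m+F}$ and $\frac m{m+F}$ at these two points has the same first two moments as $\nu$. Therefore
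\[
\E e^{-\lambda X}\le\frac{F+Fm_*}{m+F}=F .
\]
Lemma~\ref{lem:dual} with $A_n=m_*$ and $B_n=(m/F)e^{-\lambda n}$ now gives the first inequality. The second follows from $\log(m/m_*)\ge(1-F)/m\ge(F/m)\log(1/F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}(3)]
For the upper bound, take $\nu(0)\propto\delta$ and $\nu(n)\propto(2\delta)^{n-1}/n!$ for $n\ge1$. Then $F(\nu)=2\delta+O(\delta^2)$ and $\Phi(\nu)=\nu(1)\log(1/(2\delta^2))$.

For the lower bound let $F=F(\nu)$ be small, so that $m>1-F>1/2$. Let $\delta_0$ be a small absolute constant.

Suppose first that $Fm\le\delta_0$. Let $k\ge1$ be an integer nearest to $m$, and let $R=1/(Fm)$. Take $A_n=B_n=mR$ for $n<k$ and $A_n=B_n=m/R$ for $n\ge k$. The integrand in Lemma~\ref{lem:dual} is at least $2k\log R$ at $n=k$, and at least $-CmR(n-m)^2$ elsewhere. Chebyshev's inequality gives $\nu(k)\ge1-4/R$. Hence
\[
\Phi(\nu)\ge2k\Big(\log\frac1{Fk}-C'\Big)
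\]
with $C'$ absolute. For small $\delta_0$ this increases in $k$ on $[1,2\delta_0/F]$, so $\Phi(\nu)\ge2\log(1/F)-2C'$.

Now suppose $Fm>\delta_0$. Fix $\theta\in(0,1/2)$, depending only on $\delta_0$, with $Fm/\theta\ge1+2\sqrt{Fm}$. Put $\lambda=\theta/(Fm)$, and let $g(n)$ be $-\lambda(n-m)$ clipped to $[-1,1]$. Take $A_n=m$ and $B_n=me^{g(n)}$. Using $e^g\le1+g+g^2$ and $P(|X-m|\le2\sqrt{Fm})\ge3/4$, we get
\begin{align*}
\Phi(\nu)&\ge\E\big[X(g(X-1)-g(X))+(X-m)g(X)-mg(X)^2\big]\\
&\ge\lambda m/2-\lambda Fm-\lambda^2Fm^2=(\theta/2-\theta^2)/F-\theta .
\end{align*}
This exceeds $2\log(1/F)$ for small $F$.
\end{proof}

\subsection{The reciprocal bound}

\begin{proposition}\label{prop:recip}
If $0<c\le5/4$ and $F(\nu)\le1/c$, then $\Phi(\nu)\ge c-1$.
\end{proposition}

Together with Lemma~\ref{lem:log} and the inequality $1/F-1\ge\log(1/F)$, this gives the lower bounds in parts (1) and (2) of Theorem~\ref{thm:cost}. The proof fills the rest of the section, and its notation is local.

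For $c=1$, take $A_n=B_n=m$. Otherwise put $\eps=1-c$, $a=1+c$, and $\omega(y)=1/y-c$. We will choose $y_n$ between $c$ and $1/c$ and take $A_n=B_n=my_n^2$. For a given $n$ write
\[
y=y_n,\quad z=y_{n-1},\quad p=1/y,\quad q=1/z,\quad d=n-m,\quad\delta=\log(y/z).
\]
Since $\E[m-c(m+X)+c^2(X-m)^2]\le m(1-c)$, Lemma~\ref{lem:dual} gives $m(\Phi(\nu)+1-c)\ge\E G(X)$, where
\begin{align*}
G(n)&=G_0(n)+2nm(\sinh\delta-\delta),\\
G_0(n)&=nm(2-yq+zp)-n(n-1)q^2-m^2y^2+m-c(m+n)+c^2d^2 .
\end{align*}
It therefore suffices to arrange $\E G(X)\ge0$.

\subsubsection{Step 1: Small means}

Let $c>1$ and $m\le4/5$, and put $f=1-F(\nu)$. Expand the logarithms in Lemma~\ref{lem:log} to second order and use $1+m^{-2}\ge2c$. This gives
\[
\Phi(\nu)\ge\frac m{m+1-f}\Big(f+\frac fm+cf^2\Big).
\]
The right side increases with $f$ and equals $c-1$ at $f=1-1/c$.

Let $c<1$ and $m\le1/2$. Define $1=y_0<y_1<\dots<1/c$ by $n\,\omega(y_n)=m(y_n-1)$. Then $G\ge G_0$, and substitution gives
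\[
G_0(n)=m(1-m)\eps^2+c(2m-1)\eps d-n\,\omega(y)\omega(z).
\]
We claim that $\omega(y_1)\le(1-m)\eps$. If not, then $1-1/y_1<m\eps$, and so
\[
\omega(y_1)=m(y_1-1)<m^2\eps/(1-m)\le(1-m)\eps,
\]
a contradiction. Hence $n\,\omega(y)\omega(z)\le n(1-m)\eps^2$, and $\E G(X)\ge0$.

\subsubsection{Step 2: The test sequence and an algebraic reduction}

From now on $m\ge1/2$ if $c<1$, and $m\ge4/5$ if $c>1$. Set
\[
\kappa=\begin{cases}\eps^2/(4m),&c<1,\\-\eps^2/(8m),&c>1,\end{cases}\qquad
\ta=a-\kappa,\qquad M=m-\frac{\ta}8,\qquad\Lambda=\frac{\eps^2}{8M}.
\]
Define the following functions of $y$:
\[
t=\frac{y-1}{y+1},\qquad D=\frac{(y-1)^2}y=\frac{4t^2}{1-t^2},\qquad
\xi=\frac{m(y-1/y)-\ta t/2}{\omega}=\frac{t(4M+mD)}{\omega}.
\]
Between $c$ and $1/c$ we have $|t|\le|\eps|/a$ and $\eps/\omega\ge c/a$. Also $\xi(c)=-m+\ta c/(2a^2)<\frac12-m$, and $\xi\to+\infty$ at $1/c$. We can therefore choose $y_0,y_1,\dots$, moving strictly monotonically from $c$ toward $1/c$, with
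\begin{equation}\label{eq:yn}
\xi(y_n)=n-m+\tfrac12 .
\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
G(n)+\Lambda(n-m)\ge0\qquad\text{for all }n\ge0,
\end{equation}
which gives $\E G(X)\ge0$.

For $n=0$, equation \eqref{eq:yn} reads $m(y-c)=(\omega+\ta t)/2$. It follows that
\begin{equation}\label{eq:zero}
G(0)=\frac{(2\eps+D-\kappa(y-1))(2\eps+p-y)}{4(1+y)^2}+\frac{\kappa m(y+c)t}2 .
\end{equation}
For $n\ge1$ put
\begin{gather*}
u=t(y),\quad v=t(z),\quad s=u+v,\quad l=u-v,\quad\Pi=(1+u)(1+v),\\
P=1-p=\frac{2u}{1+u},\quad Q=1-q=\frac{2v}{1+v},\quad\sigma=\frac{P+Q}2,\\
b=(q-p)(n+myz),\qquad I=(q-p)(n-myz).
\end{gather*}
Note that $q-p=2l/\Pi$, $1-pq=2s/\Pi$, and $p+q-c(1+pq)=2(\eps-auv)/\Pi$. Equation \eqref{eq:yn} at $n$ and $n-1$ says
\[
U:=np-my=cd-\tfrac12(\omega(y)+\ta u),\qquad V:=nq-mz=cd+\tfrac12(\omega(z)-\ta v).
\]
We have $b=V-U$, $(p+q)I=(q-p)(U+V)$, and $2(q-p)d=b(1-pq)+I(1+pq)$. Consequently
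\begin{gather}
b=\tfrac12\big(\omega(y)+\omega(z)+\ta l\big)=\eps-\sigma+\tfrac12\ta l,\qquad U+V=2cd+\tfrac12(q-p-\ta s),\label{eq:b}\\
(\eps-auv)I=cbs+\tfrac12(q-p-\ta s)l .\label{eq:I}
\end{gather}

\begin{lemma}\label{lem:alg}
For $n\ge1$ we have $4G_0+4\Lambda d\ge T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\tfrac12(P^2+Q^2)+(q-p)\big(I-c(\Pi-1)\big),&T_2&=(D\Theta)(y)+(D\Theta)(z),\\
T_3&=\kappa b+c\kappa l-\tfrac12(\eps-\kappa)l(\eps+\ta l),&T_4&=\ta uv\big(\kappa-\sigma+\tfrac12\ta l\big),
\end{align*}
and $\displaystyle\Theta=\frac\eps2+\frac\eps\omega\Big(\frac a4-\frac{2c\kappa m}\eps+\frac{\eps\ta t}{32M}\Big)$.
\end{lemma}

\begin{proof}
The numbers $(n+\frac12)p-my$ and $(n-\frac12)q-mz$ have difference $c-\ta l/2$ and average $cd-\ta s/4$. Using these two facts, expansion gives
\[
4G_0=b^2+(4c-2\ta l)(nq+my)-4c(m+n)+(q-p)I+\tfrac14(q-p)^2+2c\ta ds-\tfrac14\ta^2s^2 .
\]
Next, $2l(nq+my)=b(1+u)(1-v)$. The identities $m+n-np-my=u(d+U)$ and $m+n-nq-mz=v(d+V)$ give
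\[
4(nq+my-m-n)=2b-2ads+q-p-al+\ta(u^2+v^2).
\]
Substitute both relations and use \eqref{eq:b}. Collecting terms yields
\[
4G_0=T_1+T_3+T_4-\eps\sigma-2c\kappa\big(u\,\xi(y)+v\,\xi(z)\big).
\]
Finally, $4\Lambda d=2\Lambda(\xi(y)+\xi(z))$, and as functions of $y$,
\[
2\Lambda\xi-\frac{\eps(1-1/y)}2=D\Big[\frac\eps2+\frac\eps\omega\Big(\frac a4+\frac{\eps\ta t}{32M}\Big)\Big],\qquad
\kappa t\xi=\frac\kappa\omega t^2(4M+mD)\le\frac\kappa\omega mD .
\]
The last inequality uses $\kappa/\omega>0$, $M\le m$, and $t^2(4+D)=D$.
\end{proof}

\subsubsection{Step 3: The case $c<1$}

Here $M\ge1/4$ and $m\le2M$. At $n=0$ we have $t\le0$, so \eqref{eq:zero} gives
\[
G(0)\ge\tfrac14\eps^2(1+|t|)^2-\tfrac14\eps^2|t|\ge\tfrac14\eps^2\ge m\Lambda .
\]
Let $n\ge1$. Then $l>0$ and $G\ge G_0$. We first show that
\begin{equation}\label{eq:T1}
T_1\ge0,\qquad\text{and}\qquad T_1\ge\tfrac38\eps^2Q^2\ \text{ if }u\ge0 .
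\end{equation}
Since $1-1/\Pi\le\log\Pi\le s$, we have $c(q-p)(\Pi-1)\le2c(u^2-v^2)$. Thus
\[
T_1\ge(\tfrac12P^2-2cu^2)+(\tfrac12Q^2+2cv^2)+(q-p)I .
\]
The first bracket is at least $\eps^2u^2/2$, because $1+u\le2/a$.

Suppose $s\ge0$. We have $\xi\ge t(4M+mD)/\eps$, and $t(4M+mD)-t$ is odd and nondecreasing in $t$. Hence $2d\ge s$, and $U+V\ge(q-p-\eps s)/2$. As $0<q-p<p+q$, it follows that
\[
(q-p)I=\frac{(q-p)^2(U+V)}{p+q}\ge-\frac{\eps^2s^2}8\ge-\frac{\eps^2u^2}2 .
\]
So $T_1\ge Q^2/2$.

Suppose $s<0$. Then $\Pi\le1$, so $b\le\omega(z)\le p+q-c(1+pq)$, and \eqref{eq:I} gives $I\ge-c(pq-1)$. That is, $(q-p)I\ge-c(pQ^2-qP^2)$. From $v=Q/(1+q)$ and $1+q\le a/c$ we get
\[
\tfrac12Q^2+2cv^2-cQ^2\ge\frac{1+2c}{2a^2}\eps^2Q^2\ge\tfrac38\eps^2Q^2 .
\]
If $u\ge0$, then $p\le1$ and \eqref{eq:T1} follows. If $u<0$, then $2cu^2\le cP^2/2$. Also $c(pQ^2-qP^2)\le cQ^2+\eps|PQ|-cP^2$, because $c|Q|\le\eps$. Hence $T_1\ge\eps^2Q^2/(2a)-\eps|PQ|+aP^2/2\ge0$. This proves \eqref{eq:T1}.

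For the other terms, $\ta|t|\le\eps$ gives
\[
\Theta\ge\frac\eps2+\frac ca\cdot\frac{1+3c^2}8\ge\frac\eps2+\frac{c^2}4=\frac{1+\eps^2}4 .
\]
Also $\kappa b\ge\kappa m(y-z)=\frac{\eps^2l}{2(1-u)(1-v)}\ge\frac12\eps^2l(1+s)$. The terms of $T_3+T_4$ not used below are nonnegative, since $l^2/2+uv\ge0$. Therefore
\[
T_2+T_3+T_4\ge(1+\tfrac32\eps^2)u^2+(1+\tfrac12\eps^2)v^2-\tfrac12a\eps l^2+\ta uv(\tfrac12\ta l-\sigma).
\]
If $uv\ge0$, the last term is at least $-a\eps uv$. The right side is then nonnegative, because $a\eps\le1$.

If $v<0<u$, then $P\ge au$ gives $\frac12\ta l-\sigma\le\frac12(\eps+|Q|)$. So the last term is at least $-\frac12a\eps u|v|-\frac12\eps|vQ|$. Use \eqref{eq:T1}, together with $\frac12\eps|vQ|\le\frac38\eps^2Q^2+\frac16v^2$ and $3u|v|\le\frac94u^2+v^2$, to obtain
\[
T_1+T_2+T_3+T_4\ge\big(1-\tfrac{13}4\eps+\tfrac{25}8\eps^2\big)u^2+\big(\tfrac56-2\eps+\tfrac32\eps^2\big)v^2\ge0 .
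\]
Thus \eqref{eq:goal} holds for $c<1$.

\subsubsection{Step 4: The case $1<c\le5/4$}

Put $E=|\eps|\le1/4$ and $K=|\kappa|\le0.01$. Then $\ta\le2.26$, $M\ge1/2$, $m/M\le1.55$, and $|t|\le E/a\le1/9$.

At $n=0$ we have $t\ge0$, $D+K(y-1)\le0.21E$, and $2E+y-p\ge2E(1+8t)$. Since $(1+8t)(1-t)^2\ge1$, equation \eqref{eq:zero} gives
\[
G(0)\ge(1.79/8-0.018)E^2\ge m\Lambda .
\]
Let $n\ge1$. Now $l$, $b$, and $q-p$ are negative. Put $\ell=v-u>0$ and $\beta=\sigma+\ta\ell/2$. Then $|b|=E+\beta$, and
\[
-\tfrac14\le\beta\le s+1.13\ell=2v+0.13\ell\le0.252 .
\]
Hence $T_4=-\ta uv(K+\beta)\ge-0.6|uv|$. Next, $\Theta\ge-E/2+0.48\,\eps/\omega$. This is at least $0.14$ for $t\ge0$ and at least $0.35$ for $t\le0$. Therefore
\begin{equation}\label{eq:T2}
\tfrac12(P^2+Q^2)+T_2\ge2.18(u^2+v^2),\qquad T_2\ge1.4u^2+0.56v^2\ \text{ if }u\le0 .
\end{equation}

The logarithmic remainder is now negative. Let $h=|\delta|/2=\operatorname{artanh}v-\operatorname{artanh}u\le\frac{81}{80}\ell$. We have $\sinh2h-2h\le\frac43h\sinh^2h$ and $b^2\ge16nm\sinh^2h$. Hence $4(G-G_0)\ge-0.675\,\ell b^2$. On the other hand, $T_3\ge Km(z-y)+E^2\ell/2\ge0.7E^2\ell$. Adding these bounds,
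\begin{equation}\label{eq:T3}
T_3+4(G-G_0)\ge-0.675\,\ell\beta(2E+\beta)\ge-0.508\,\ell\beta^+ .
\end{equation}

Suppose $s\ge0$. Then $\ell\le2v$, so the right side of \eqref{eq:T3} is at least $-1.15\ell v$. By \eqref{eq:b} and \eqref{eq:I},
\[
I-c(\Pi-1)=\frac{E\big(s^2/\Pi+\ta\ell s/2\big)+uv\big((2cs+4)/\Pi-ac(\Pi-1)-cE\big)}{E+auv}.
\]
If $u\ge0$, this is at most $2.26vs+4uv/E\le2.26vs+2u$, and $p-q\le2\ell$. If $u<0$, then $\frac{80}{81}\le\Pi\le\frac{10}9$, the coefficient of $uv$ in the numerator is positive, and $E+auv\ge8E/9$. The quotient is then at most $\frac98\cdot2.26vs$, and $p-q\le2.025\ell$. In both cases
\[
T_1\ge\tfrac12(P^2+Q^2)-0.58\ell s-4\ell u^+ .
\]
Combining the estimates,
\[
4G+4\Lambda d\ge\begin{cases}0.45v^2-3.45uv+6.76u^2,&u\ge0,\\0.45v^2-1.75|u|v+2.76u^2,&u<0.\end{cases}
\]
Both forms are positive definite.

Suppose $s<0$. Then $u<0$ and $\ell\le2|u|$. Since $c|b|\ge\ta\ell/2$, equation \eqref{eq:I} gives $I\le0$. Also $1/\Pi=(1-P/2)(1-Q/2)\le e^{-\sigma}$, so $\Pi-1\ge\sigma$. Hence
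\[
T_1\ge\tfrac12(P^2+Q^2)+\tfrac c2(Q^2-P^2)\ge-0.633u^2+3.24v^2 .
\]
The right side of \eqref{eq:T3} is at least $-0.265u^2-2.04|uv|$. With \eqref{eq:T2} and the bound on $T_4$,
\[
4G+4\Lambda d\ge0.5u^2-2.64|uv|+3.8v^2\ge0 .
\]
This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:recip}.\qed

\section{Networks attaining the tradeoff}\label{sec:attain}

Both constructions have bounded birth rates. A component whose birth rate lies in $[\lambda_-,\lambda_+]$ is, at stationarity, stochastically between Poisson variables with means $\tau\lambda_-$ and $\tau\lambda_+$. So stationary laws exist, all moments are finite, and $\E[L\psi]=0$ for polynomially bounded $\psi$.

Both also use abundant components. Let $\Omega\to\infty$, and let $U_j$ have turnover rate $\gamma_j$ and birth rate $\gamma_j\Omega+\sqrt\Omega\,b_j$, where $\sup|b_j|=o(\sqrt\Omega)$. Put $y_j=(U_j-\Omega)/\sqrt\Omega$. Then $U_j/\Omega\to1$ in $L^2$. If $\psi$ has a locally Lipschitz gradient, Taylor's formula shows that the jumps of $U_j$ contribute
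\begin{equation}\label{eq:taylor}
(b_j-\gamma_jy_j)\partial_j\psi+\frac{\gamma_j}2\Big[(1+o(1))\psi''_++\frac{U_j}\Omega\psi''_-\Big]
\end{equation}
to $L\psi$. Here $\psi''_\pm$ are weighted averages of $\partial_j^2\psi$ over the two steps of length $\Omega^{-1/2}$. Finally, let $h(0)=0$ and let $h'(y)$ be $y$ clipped to $[-\Omega^{1/4},\Omega^{1/4}]$. Note that $yh'\ge h$, $h'^2\le2h$, and $0\le h''\le1$.

\subsection{Part (1): fast rotation}\label{sec:gauss}

Fast skew-symmetric drift is a known device for equalizing relaxation across coordinates; see \cite{CDI}. We use it here to redistribute variance.

\begin{proposition}\label{prop:gauss}
If $N\ge2$ and $\sum_j(1/F_j-1)/\tau_j=0$, then there are $N$-component networks with lifetimes $\tau_j$ whose Fano factors converge to $(F_1,\dots,F_N)$.
\end{proposition}

\begin{proof}
Let $X_j=U_j$, $\gamma_j=1/\tau_j$, $z_j=y_j/\sqrt{F_j}$, and $S_{jk}=\operatorname{sgn}(k-j)$. For fixed $K$, take $b_j=K\sqrt{F_j}\sum_kS_{jk}h'(z_k)$. This does not depend on $X_j$.

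Put $V=1+\sum_jh(z_j)$. As $S$ is skew-symmetric, the $b_j$ cancel from the first-order part of $LV$. Since $U_j/\Omega\le1+CV/\sqrt\Omega$, formula \eqref{eq:taylor} gives $L(V^2)\le-(\min_j\gamma_j)V^2+C$ for large $\Omega$. Thus $\E V^2$ is bounded. We have $V\ge\Omega^{1/4}|z_j|/2$ when $|z_j|>\Omega^{1/4}$. So $\E z_j^2$ is bounded and $\E(z_j-h'(z_j))^2\to0$.

Let $\Delta=\operatorname{diag}(\gamma_j)$. The matrix $KS-\Delta$ is stable, since its symmetric part is $-\Delta$. Testing stationarity with $z_j$ and $z_jz_k$ therefore shows that $\E z\to0$ and $\E zz^T\to C_K$, where $C_K$ is the unique solution of
\[
K(SC_K-C_KS)=\Delta C_K+C_K\Delta-2\operatorname{diag}(\gamma_j/F_j).
\]
Hence $F_{X_j}\to F_j(C_K)_{jj}$. Taking traces gives $\operatorname{tr}(\Delta C_K)=\sum_j\gamma_j/F_j=\sum_j\gamma_j$. So $C_K$ stays bounded as $K\to\infty$, and each limit point commutes with $S$.

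The eigenvectors of $S$ are $(\zeta^j)_j$ with $\zeta^N=-1$, and the eigenvalues $(1+\zeta)/(1-\zeta)$ are distinct. Any matrix commuting with $S$ therefore has constant diagonal. The trace identity forces this constant to be $1$.
\end{proof}

To deduce Theorem~\ref{thm:attain}(1), shrink all targets by a common factor until equality holds.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:cost}]
Given $F$, take $F'<F$ with $F'\ne1$, and take $F''>4/5$ on the other side of $1$. Choose lifetimes so that Proposition~\ref{prop:gauss} applies to $(F',F'')$. Along the resulting networks, Theorem~\ref{thm:main} and Proposition~\ref{prop:recip} eventually give
\[
\frac{\varphi(F)}{\tau_1}\le-\frac{\varphi(F_{X_2})}{\tau_2}\le\frac{1-1/F_{X_2}}{\tau_2}\longrightarrow\frac{1/F'-1}{\tau_1}.
\]
Letting $F'\uparrow F$ gives $\varphi(F)\le1/F-1$.
\end{proof}

\subsection{Part (2): an oscillator as regulator}

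Condition \eqref{eq:budget} is necessary by Theorem~\ref{thm:main}, because $\Phi>-1$ for each further component. For sufficiency, assume \eqref{eq:budget} and add two components $U_1,U_2$, each with turnover rate $\gamma=\Gamma/2$.

These two components will form a fast oscillator. Births of $X_i$ occur in a narrow phase window, and the time spent there makes the average birth rate a prescribed function $\rho_i(X_i)/\tau_i$. Each birth multiplies the oscillator's energy by about $\rho_i(n)/\rho_i(n+1)$, while degradation shrinks the energy at rate $\Gamma$. Condition \eqref{eq:budget} says exactly that degradation wins. The method is averaging over Hamiltonian orbits, as in \cite{FW}, carried out directly on stationary laws.

\subsubsection{Step 1: Target laws}

Choose laws $\nu_i$ with $F(\nu_i)\le F_i$ and $\sum_i\Phi(\nu_i)/\tau_i<2\gamma$. Moving a small equal mass from $0$ and from $2$ to $1$ makes $F(\nu_i)<F_i$, and it changes $\Phi$ continuously.

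Next, replace $\rho_i(n)$ by $1$ for $n\ge k$, where $k\to\infty$ along indices with $\nu_i(k)\le\nu_i(k-1)$. The first two moments converge, since $k^2\nu_i(k)\to0$. Up to normalization, the only new term in \eqref{eq:Phi} is $r_i(k-1)\log\rho_i(k-1)\le k\nu_i(k)\log k\to0$. We may therefore assume
\[
F(\nu_i)<F_i,\qquad\rho_i(n)=1\ \text{ for }n\ge n_0,\qquad\sum_i\Phi(\nu_i)/\tau_i<2\gamma .
\]

The equation
\begin{equation}\label{eq:corr}
\rho_i(n)\Big(g_i(n+1)-g_i(n)+\log\frac{\rho_i(n)}{\rho_i(n+1)}\Big)+n\big(g_i(n-1)-g_i(n)\big)=\Phi(\nu_i)
\end{equation}
determines $g_i$ up to a constant. Multiplying by $\nu_i(n)$ and summing shows that, for $n\ge n_0$,
\[
g_i(n+1)-g_i(n)=-\Phi(\nu_i)\,\nu_i((n,\infty))/r_i(n)=O(1/n).
\]
If $\Phi(\nu_i)>0$, freeze $g_i$ from a large level $n_1\ge n_0$ on. The left side of \eqref{eq:corr} is then at most $\Phi(\nu_i)+O(1/n_1)$.

In this way we obtain $g(x)=\sum_ig_i(x_i)\ge0$, with increments $O(1/(1+x_i))$, nondecreasing in $x_i$ beyond $n_1$. There is also an $\eta\in(0,\gamma/2]$ such that the left sides of \eqref{eq:corr} at $n=x_i$, divided by $\tau_i$, sum to at most $2\gamma-3\eta$ for every $x$.

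\subsubsection{Step 2: The network}

Let $\varrho(x)=\prod_i\rho_i(x_i)$, which is bounded above and away from zero. For small $\alpha>0$, put $k=1$ when $y_1\le0$ and $k=1/(\alpha^2\varrho(x))\ge1$ when $y_1>0$. Define
\[
H=\tfrac12(ky_1^2+y_2^2),\qquad H_\Omega=kh(y_1)+h(y_2),\qquad(b_1,b_2)=\Omega^{1/8}\big(h'(y_2),\,-kh'(y_1)\big).
\]
Take a continuous $w\ge0$ supported in $[-1,1]$, with $w(0)>0$ and integral equal to the number $\pi$. Take a continuous $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$, set
\[
f_i=\frac{\mathbf 1_{\{y_1>0\}}\,w(y_2/y_1)\,\chi(|y|/R)}{\alpha^2\tau_i\prod_{j\ne i}\rho_j(x_j)} .
\]
No birth rate depends on its own component, and the network is irreducible for large $\Omega$. Write $\mathcal J$ for the part of $L$ that moves $x$. We let $\Omega\to\infty$, then $R\to\infty$, then $\alpha\to0$. Constants $C$ may depend on $\alpha$, but not on $R$ or $\Omega$.

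For fixed $x$, the flow $\dot y=(y_2,-ky_1)$ runs along the level curves of $H$. Its period is $\pi(1+\alpha\sqrt\varrho)$, and it spends a fraction $O(\alpha)$ of the time in $\{y_1>0\}$. There the slope $s=y_2/y_1$ satisfies $\dot s=-(k+s^2)$. On orbits inside $\{|y|\le R\}$, the time average of $f_i$ is therefore independent of the orbit and equals
\begin{equation}\label{eq:avg}
\bar f_i(x)=(1+O(\alpha))\,\rho_i(x_i)/\tau_i .
\end{equation}
Since $H=\frac12y_1^2(k+s^2)$ in the window, a birth of $X_i$ changes $\log H$ by
\[
\log\big(\rho_i(x_i)/\rho_i(x_i+1)\big)+O(\alpha^2).
\]
A death changes $\log H$ by a bounded amount, and only when $y_1>0$ and $x_i\le n_0$.

Put $W=\log(1+H)+g(x)$. By Step 1, for small $\alpha$ there is $H_0=H_0(\alpha)$ such that
\begin{equation}\label{eq:drift}
\text{the orbit average of }\mathcal JW\text{ is at most }2\gamma-2\eta\quad\text{when }H_0\le H\le R^2/2 .
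\end{equation}
Moreover, the jumps of $x$ that increase $W$ have total rate at most some $B=B(\alpha)$. The rate-weighted sums of the absolute and squared $x$-jumps of $W$ are at most $C$.

\subsubsection{Step 3: The limit $\Omega\to\infty$}

Let $\theta\ge1$ bound all ratios $\rho_i(n+1)/\rho_i(n)$ and their reciprocals. Put $V=\theta^{\sum_i\min(x_i,n_0)}H_\Omega$. Deaths of the $X_i$ do not increase $V$, their births require $|y|\le2R$, and $b\cdot\nabla H_\Omega=0$. So $\E[LV]=0$ and \eqref{eq:taylor} give
\[
\E H_\Omega\le C+C\,\E[H;|y|\le2R].
\]
The stationary laws of $(x,y)$ are thus tight. A subsequential limit $\mu_R$ satisfies
\begin{equation}\label{eq:energy}
\int H\,d\mu_R\le C+C\int_{|y|\le2R}H\,d\mu_R .
\end{equation}

The limit does not charge $y=0$. To see this, test with $\zeta(\sqrt{H+\delta^2})$, where $\zeta$ is smooth, equals the identity on $[0,1]$, and is constant on $[2,\infty)$. For large $\Omega$ the terms in $b$ cancel. The other first-order terms and the $\mathcal J$ term are bounded uniformly in $\delta$. The second derivatives $\partial_j^2$ are at least $-C$ everywhere, and at least $1/(C\delta)$ on $\{H\le2\delta^2\}$. Hence $\mu_R(H<\delta^2)\le C\delta$. In particular, each $f_i$ is continuous $\mu_R$-almost everywhere.

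For smooth compactly supported $\psi$, divide $\E[L\psi]=0$ by $\Omega^{1/8}$. In the limit,
\[
\int(y_2\partial_1\psi-ky_1\partial_2\psi)\,d\mu_R=0 .
\]
The vector field is Lipschitz, so $\mu_R$ is invariant under its flow. Integrands may therefore be replaced by their orbit averages.

\subsubsection{Step 4: The cutoff is rarely reached}

Put $W_0=\log(R^2/2)$ and $\lambda=B/\eta$. Define a bounded function $\psi$ on $[0,\infty)$ by $\psi(0)=0$ and
\[
\psi'(r)=\min(r,W_0)\,e^{-\lambda(r-W_0)^+}.
\]
Then $\psi''\le1$. Test stationarity with $\psi(W)$, using $H_\Omega$ in place of $H$, and let $\Omega\to\infty$. By \eqref{eq:taylor},
\[
0\le\int\Big[-\frac{2\gamma H}{1+H}\psi'(W)+\mathcal J[\psi(W)]+C\,\frac{1+\psi'(W)}{1+H}\Big]d\mu_R .
\]
Enlarge $H_0$ if necessary, and consider three kinds of orbit.
\begin{itemize}
\item If $H\ge H_0$ and $W\le W_0$, then $H\le R^2/2$ and $\mathcal J[\psi(W)]\le\psi'(W)\mathcal JW+C$. By \eqref{eq:drift}, the averaged integrand is at most $-\eta\psi'(W)+C$.
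\item If $H\ge H_0$ and $W>W_0$, no jump raises $\psi(W)$ by more than $\psi'(W)/\lambda$. So $\mathcal J[\psi(W)]\le\eta\psi'(W)$, and the same bound holds.
\item If $H<H_0$, both the integrand and $\psi'(W)$ are at most $C(1+g(x))$.
\end{itemize}
The moments of $x$ are bounded uniformly in $R$. Hence $\int\psi'(W)\,d\mu_R\le C$.

On any interval of fixed length centered at $W_0$, the minimum of $\psi'$ tends to infinity with $R$. As $x$ is tight, it follows that $\mu_R(\delta R^2\le H\le R^2/\delta)\to0$ for every $\delta>0$. The right side of \eqref{eq:energy} is therefore $o(R^2)$. Markov's inequality now gives
\begin{equation}\label{eq:rare}
\mu_R(H>R^2/2)\longrightarrow0 .
\end{equation}

\subsubsection{Step 5: Conclusion}

For finitely supported $\psi(x)$ we have $\int\mathcal J\psi\,d\mu_R=0$. Average over orbits and use \eqref{eq:rare}. Every limit of the $x$-marginal of $\mu_R$ is then stationary for the chain with birth rates $\bar f_i(x)$ and death rates $x_i/\tau_i$. For fixed $\alpha$, Poisson domination makes the moments converge in both limits taken so far.

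By \eqref{eq:avg}, the rates $\bar f_i$ are bounded uniformly in $\alpha$ and converge to $\rho_i(x_i)/\tau_i$. As $\alpha\to0$, these stationary laws therefore converge, with all moments, to the unique stationary law $\nu_1\otimes\dots\otimes\nu_N$ of the limiting chain. Since $F(\nu_i)<F_i$, some choice of $\alpha$, $R$, and $\Omega$ gives $F_{X_i}<F_i$ for all $i\le N$. This proves Theorem~\ref{thm:attain}.\qed

\begin{thebibliography}{10}
\bibitem{A1} D.~F. Anderson. Noise tradeoffs, stationary information flow, and structural balance in unit-birth networks. arXiv:2605.15401, 2026.
\bibitem{A2} D.~F. Anderson. Fluctuation impossibility results for stochastic burst networks. arXiv:2607.20823, 2026.
\bibitem{Ben} G.~Bennett. Probability inequalities for the sum of independent random variables. \emph{J. Amer. Statist. Assoc.}, 57:33--45, 1962.
\bibitem{CDI} H.~Crauel, T.~Damm, and A.~Ilchmann. Stabilization of linear systems by rotation. \emph{J. Differential Equations}, 234:412--438, 2007.
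\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, third edition, 2012.
\bibitem{HE} J.~M. Horowitz and M.~Esposito. Thermodynamics with continuous information flow. \emph{Phys. Rev. X}, 4:031015, 2014.
\bibitem{LVP} I.~Lestas, G.~Vinnicombe, and J.~Paulsson. Fundamental limits on the suppression of molecular fluctuations. \emph{Nature}, 467:174--178, 2010.
\bibitem{NFZE} G.~N. Nair, F.~Fagnani, S.~Zampieri, and R.~J. Evans. Feedback control under data rate constraints: an overview. \emph{Proc. IEEE}, 95:108--137, 2007.
\bibitem{RKH} R.~Ripsman, B.~Kell, and A.~Hilfinger. Using stationary information flows to prove kinetic uncertainty relations in biochemical control systems. arXiv:2512.20887, 2025.
\bibitem{YHVP} J.~Yan, A.~Hilfinger, G.~Vinnicombe, and J.~Paulsson. Kinetic uncertainty relations for the control of stochastic reaction networks. \emph{Phys. Rev. Lett.}, 123:108101, 2019.
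\end{thebibliography}

\end{document}
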